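\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}

\title{Coprime-Universality and the Larger Sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bordignon and Cherubini conjectured that $x^2+2y^2+yz+3z^2$ represents every positive integer coprime to $23$, and proved this under GRH for Dirichlet and modular $L$-functions. We show unconditionally that any exception is squarefree and less than $3\cdot10^{18}$. This does not settle the conjecture, but it confines it to a range of discriminants that has already been sieved for other problems. The proof replaces Waldspurger's theorem and subconvexity by Gallagher's larger sieve, and combines it with the recent zero-free half-plane for Dirichlet $L$-functions.
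\end{abstract}

\maketitle

\section{Introduction}

The $290$-Theorem of Bhargava and Hanke \cite{BH} decides by a finite test whether a positive-definite integral quadratic form is universal. Similar tests exist for forms that are \emph{coprime-universal} for a prime $p$, meaning that they represent all positive integers coprime to $p$. They are due to Rouse \cite{Rouse} for $p=2$, to DeBenedetto and Rouse \cite{DR} for $p=3$, and to Bordignon and Cherubini \cite{BC} for $p\geq5$.

For $p=2,5,23,29,31$ the tests are conditional, because the escalation process produces eight irregular ternary forms that are only conjectured to be coprime-universal \cite[Conjecture 1.2]{BC}. For $p=23$ there is one such form, and it is equivalent to
\[
Q=x^2+2y^2+yz+3z^2 .
\]
The conjecture follows from GRH for Dirichlet and modular $L$-functions \cite{BC,Rouse}, by the method that Ono and Soundararajan \cite{OS} devised for Ramanujan's form $x^2+y^2+10z^2$.

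Without GRH there are two obstacles. The first is that the theorem of Duke and Schulze-Pillot \cite{DSP}, which gives finitely many squarefree exceptions, rests on Siegel's ineffective bound for class numbers. This obstacle has been removed by OpenAI's proof that Dirichlet $L$-functions have no zeros in $\Re s>7/8$ \cite{OAI}. For instance, Wang \cite{Wang} obtains an effectively computable threshold for a ternary form of Sun, from an effective class number bound, Waldspurger's theorem and subconvexity.

The second obstacle is size. Thresholds that come from unconditional bounds for Fourier coefficients are far beyond any computation; the figure quoted in \cite[\S11.1]{BC}, after \cite{OS}, is $10^{85}$. We address this obstacle for the form $Q$.

\begin{theorem}\label{thm:main}
Let $n$ be a positive integer coprime to $23$. If $n$ is not squarefree, or if $n\geq3\cdot10^{18}$, then $n$ is represented by $Q$.
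\end{theorem}

\begin{corollary}\label{cor:test}
A positive-definite integral quadratic form is coprime-universal for $23$ if and only if it represents all positive integers coprime to $23$ below $3\cdot10^{18}$.
\end{corollary}

Both statements are unconditional. They fall short of the conjecture in two ways. The computer check reported in \cite[\S11.1]{BC} stops at $10^9$, and we have not extended it. Also, we treat only one of the eight forms. On the other hand, the discriminants $-92n$ left open lie within the range $|D|\leq3.1\cdot10^{20}$ that Elsenhans, Kl\"uners and Nicolae \cite{EKN} searched for class groups of small exponent. We know of no earlier unconditional bound of this size for a ternary form that resists congruence arguments.

The idea of the proof is as follows. If $Q$ misses $n$, then all representations of $n$ by the genus crowd into one lattice, which carries only $1/11$ of the mass (Section~\ref{sec:lattices}). Modulo a prime that splits in $\QQ(\sqrt{-23n})$, these vectors can then be orthogonal to only about $1/11$ of the isotropic lines. This forces many divisibilities among their Gram determinants, which is possible only if split primes are scarce (Section~\ref{sec:sieve}). The zero-free half-plane supplies more split primes than this allows (Sections~\ref{sec:analytic} and~\ref{sec:proof}).

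Moving representations between neighbouring lattices by split primes is Linnik's idea; see \cite{EMV}. The counting argument is Gallagher's larger sieve \cite{Gal}, which here takes the place of Linnik's basic lemma. The positivity argument in the explicit formula is that of Odlyzko and Poitou \cite{Poitou}, and the class number bound refines a classical argument of Hecke.

\section{Quadratic forms and lattices}\label{sec:lattices}

We pass freely between forms and lattices, and call a positive integer coprime to $23$ an \emph{exception} if $Q$ does not represent it.

We recall some facts from \cite[\S3 and \S11.3]{BC}. The genus of $Q$ represents all positive integers coprime to $23$. Its classes are those of $Q$ and
\[
Q'=x^2+y^2+6z^2+xz,\qquad Q''=x^2+y^2+8z^2+xy+xz,
\]
with Siegel weights $6/11$, $3/11$, $2/11$. For squarefree $n\equiv2,3\pmod4$ coprime to $23$, the Eisenstein coefficient computed there and Dirichlet's class number formula give
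\begin{equation}\label{eq:siegel}
6r_Q(n)+3r_{Q'}(n)+2r_{Q''}(n)=6h(-92n).
\end{equation}

\subsection{Marked lattices}
Let $M$ be a lattice in this genus. Its polar form modulo $2$ has a one-dimensional radical. We call the three sublattices of index $2$ that contain this radical the \emph{marks} of $M$. Their union is $M$. For $Q'$ they are defined by the evenness of $x$, of $x+z$ and of $z$. For $Q''$ they are defined by the evenness of $x$, of $x+y+z$ and of $y+z$.

Let $\Lambda$ be the mark of $Q'$ on which $z$ is even. Its form is
\begin{equation}\label{eq:F}
F(a,b,c)=Q'(a-c,b,2c)=a^2+b^2+23c^2 .
\end{equation}

\begin{lemma}\label{lem:marks}
Every mark of $Q$, $Q'$ or $Q''$ other than $\Lambda$ is represented by $Q$.
\end{lemma}

\begin{proof}
We have
\[
Q'(2a,b,c)=Q(b,c-a,c+a),\qquad Q''(2a,b,c)=Q(a+b,2c,a).
\]
The automorph $x\mapsto-x-z$ exchanges the first two marks of $Q'$. The automorphs $x\mapsto-x-y-z$ and $y\mapsto-x-y$ permute the marks of $Q''$ transitively.
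\end{proof}

\begin{lemma}\label{lem:V}
Let $n$ be a squarefree exception and put $V=\{v\in\ZZ^3:F(v)=n\}$. Then $n\equiv2,3\pmod4$, all vectors in $V$ are congruent modulo $2$, and $|V|=2h(-92n)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:marks}, $Q''$ misses $n$, and every solution of $Q'=n$ has $x$ odd and $z$ even. Hence $|V|=r_{Q'}(n)>0$, and $a-c$ is odd for all $(a,b,c)\in V$. Since $F$ is symmetric in $a$ and $b$, also $b-c$ is odd. So $(a,b,c)$ is $(1,1,0)$ or $(0,0,1)$ modulo $2$, and accordingly $n$ is $2$ or $3$ modulo $4$. The last claim follows from \eqref{eq:siegel}.
\end{proof}

\subsection{Neighbours}
Let $\mathcal X$ be the set of isometry classes of pairs formed by a lattice in the genus and one of its marks. Give each class a weight inversely proportional to the order of its automorphism group, with total weight $1$. This amounts to choosing a lattice with its Siegel weight and then one of its three marks uniformly.

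Let $X_0$ be the class of $(Q',\Lambda)$. The lattice $\Lambda$ has four vectors of norm $1$, while the other two marks of $Q'$ have two. Thus $X_0$ has weight $1/11$.

Let $p\nmid46$ be prime. Each of the $p+1$ isotropic lines $\ell\subset M/pM$ determines a Kneser $p$-neighbour $M(\ell)$. It lies in the genus of $M$, and it contains every vector of $M$ that is orthogonal to $\ell$ modulo $p$. It has the same $2$-adic completion as $M$, so a mark of $M$ induces a mark of $M(\ell)$. Let $B(p)$ be the number of lines $\ell$ for which the neighbour of $(Q',\Lambda)$ again lies in $X_0$.

\begin{lemma}\label{lem:B}
For $p\nmid46$ we have $B(p)\leq(p+1+20\sqrt p)/11$.
\end{lemma}

\begin{proof}
Summation over $p$-neighbours is a self-adjoint operator $T_p$ on $L^2(\mathcal X)$. The group $\mathrm{SO}(Q)$ is the projective unit group of the quaternion algebra ramified at $23$ and $\infty$. The adelic stabilizer of a marked lattice contains the units of an Eichler order of level $2$. So $T_p$ is the restriction of the Brandt matrix of that order to an invariant subspace; see \cite{Birch} and \cite[Chapters 22 and 41]{Voight}.

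By Eichler's theorem, the eigenvalues of $T_p$ on the orthogonal complement of the constants are Hecke eigenvalues on $S_2(\Gamma_0(46))$. They are therefore at most $2\sqrt p$. Decomposing the indicator function $e$ of $X_0$ into its mean and the remainder, we get
\[
B(p)=\frac{\langle T_pe,e\rangle}{\langle e,e\rangle}\leq\frac1{11}(p+1)+\frac{10}{11}\cdot2\sqrt p .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:sqfree}
Every exception is squarefree.
\end{proposition}

\begin{proof}
The squarefree part $n$ of an exception is an exception. So it suffices to show that $Q$ represents $p^2n$ for every prime $p\neq23$. Take $v\in\Lambda$ of norm $n$. The vector $2v$ lies in all three marks of $Q'$. For odd $p$, the vector $pv$ lies in the mark of each of the $p+1$ neighbours of $(Q',\Lambda)$. Lemma~\ref{lem:B} gives $B(p)<p+1$, so one of these neighbours is not in $X_0$. In both cases Lemma~\ref{lem:marks} applies.
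\end{proof}

\section{The sieve}\label{sec:sieve}

From now on $n$ is a squarefree exception. We write
\[
K=\QQ(\sqrt{-23n}),\qquad D=92n,\qquad h=h(-D),\qquad Y=22h,\qquad L=\log n .
\]
By Lemma~\ref{lem:V}, the discriminant of $K$ is $-D$. A \emph{split prime} is a rational prime that splits in $K$.

\begin{proposition}\label{prop:sieve}
For every finite set $\mathcal P$ of split primes,
\[
\sum_{p\in\mathcal P}\frac{2\log p}{p}\Bigl(1-\frac{21}{\sqrt p}-\frac pY\Bigr)\leq\frac{L-\log2}{11}.
\]
\end{proposition}

\begin{proof}
Put $R=|V|=2h$, and let $v\cdot w$ be the bilinear form with $v\cdot v=F(v)$. For $v,w\in V$ with $w\neq\pm v$, Lemma~\ref{lem:V} shows that
\[
G(v,w)=F\Bigl(\frac{v-w}2\Bigr)F\Bigl(\frac{v+w}2\Bigr)=\frac{n^2-(v\cdot w)^2}{4}
\]
is an integer between $1$ and $n^2/4$.

Let $p$ be split and $v\in V$. Modulo $p$, the plane $v^\perp$ has determinant $23n$ up to squares, so it contains exactly two isotropic lines. If $\ell$ is one of them, then $v$ lies in the mark of the neighbour defined by $\ell$. As $n$ is an exception, Lemma~\ref{lem:marks} forces this neighbour to lie in $X_0$.

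Thus the numbers $N(\ell)=\#\{v\in V:v\perp\ell\}$ add up to $2R$, and at most $B(p)$ of them are non-zero. Let $c_p(v,w)$ be the number of isotropic lines orthogonal to both $v$ and $w$. The pairs with $w=\pm v$ contribute $4R$ to $\sum N(\ell)^2$, so Cauchy--Schwarz gives
\begin{equation}\label{eq:CS}
\sum_{w\neq\pm v}c_p(v,w)=\sum_\ell N(\ell)^2-4R\geq\frac{4R^2}{B(p)}-4R .
\end{equation}

Next, $p^{c_p(v,w)}$ divides $G(v,w)$. Indeed, $4G(v,w)$ is the Gram determinant of $v$ and $w$. If both lie in $\ell^\perp$, where $F$ has rank one modulo $p$, it is divisible by $p$. If both are orthogonal to two distinct lines, they are proportional modulo $p$, and it is divisible by $p^2$.

Hence $\sum_pc_p(v,w)\log p\leq2\log(n/2)$. We sum this over the fewer than $R^2$ pairs and use \eqref{eq:CS} to obtain
\[
\sum_{p\in\mathcal P}2\log p\,\Bigl(\frac1{B(p)}-\frac1R\Bigr)\leq\log\frac n2 .
\]
Finally, Lemma~\ref{lem:B} gives $1/B(p)\geq(11/p)(1-21/\sqrt p)$, and $Y=11R$.
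\end{proof}

\section{Analytic methods}\label{sec:analytic}

We need lower bounds for $Y$ and for the number of split primes below $Y$. Both come from the following result.

\begin{theorem}[{\cite[Theorem 1.1]{OAI}}]\label{thm:QRH}
No Dirichlet $L$-function, including $\zeta(s)$, has a zero with $\Re s>7/8$.
\end{theorem}

By the functional equation, the non-trivial zeros $\rho$ of $\zeta_K(s)=\zeta(s)L(s,\chi_{-D})$ satisfy $|\Re\rho-\frac12|\leq\frac38$.

\subsection{The class number}

\begin{lemma}\label{lem:h}
If $L\geq42.5$, then
\[
\log Y\geq y(L):=\frac{7L}{16}+\log\Bigl(\frac L2-1.84\Bigr)+1.14 .
\]
\end{lemma}

\begin{proof}
Put $x=\sqrt D/(2\pi)$, so that $\log x>L/2+0.423$. Let $\omega(t)=\sum_{\mathfrak a}e^{-tN\mathfrak a/x}$, summed over the non-zero ideals of $\mathcal O_K$. Hecke's integral representation is
\[
\xi(s):=s(s-1)x^s\Gamma(s)\zeta_K(s)=\frac h2-s(1-s)\int_1^\infty\omega(t)\,(t^{s-1}+t^{-s})\,dt .
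\]
For real $s>7/8$ we have $\xi(s)>0$ and $\xi'(s)/\xi(s)=\sum_\rho\Re\frac1{s-\rho}>0$. Therefore $\xi(\frac78)+\frac7{48}\xi'(\frac78)\geq0$, which reads
\begin{equation}\label{eq:hint}
h\geq\frac{49}{1536}\int_1^\infty\omega(t)\,(t^{-1/8}-t^{-7/8})\log t\,dt .
\end{equation}

Every ideal contributes positively to \eqref{eq:hint}. Since $2$ and $23$ ramify, there are forty ideals with norms $N=cj^2$, where $c\in\{1,2,23,46\}$ and $1\leq j\leq10$. We keep only these.

For each of them $X=x/N$ exceeds $5\cdot10^5$. Using $\Gamma(\frac78)>1.089$, $\frac{\Gamma'}{\Gamma}(\frac78)>-0.805$ and $\Gamma'(\frac18)<0$, its contribution to the integral is at least
\[
1.089X^{7/8}(\log X-0.805)-\Gamma(\tfrac18)X^{1/8}\log X-64\geq1.089X^{7/8}(\log X-0.82).
\]
Over the forty ideals, $\sum N^{-7/8}>2.85$ and $\sum N^{-7/8}\log N<1.44\sum N^{-7/8}$. Thus $h\geq0.099\,x^{7/8}(\log x-2.26)$, and the lemma follows.
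\end{proof}

\subsection{Split primes}
Call a real function $f$ \emph{admissible} if it is even, continuous, piecewise polynomial and compactly supported, has non-negative Fourier transform, and satisfies
\[
f(0)=1,\qquad f(u)\geq\max\bigl(1-0.133|u|,-\tfrac12\bigr),\qquad f(u)\geq0\ \text{ for }|u|\leq8.2 .
\]
Write $f^-=\max(-f,0)$ and $A(f)=-\int_0^\infty f(u)e^{u/8}\,du$.

\begin{lemma}\label{lem:explicit}
For every admissible $f$,
\[
\sum_{p\ \mathrm{split}}\frac{2\log p}{p}\,p^{1/8}f^-(\log p)\geq A(f)+0.66-0.2504L .
\]
\end{lemma}

\begin{proof}
Let $g(u)=f(u)/\cosh(3u/8)$ and $\Phi(s)=\int_{\mathbb R}g(u)e^{(s-1/2)u}\,du$. On the lines $\Re s=\frac12\pm\frac38$, the real part of $\Phi$ is the Fourier transform of $f$. Since $\Phi$ tends to zero at infinity in the strip between them, $\Re\Phi\geq0$ throughout that strip. Hence $\sum_\rho\Phi(\rho)\geq0$.

Write $-\zeta_K'/\zeta_K(s)=\sum\Lambda_K(k)k^{-s}$. The explicit formula for an imaginary quadratic field \cite{Poitou} states that
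\begin{multline*}
\sum_\rho\Phi(\rho)+2\sum_k\frac{\Lambda_K(k)}{\sqrt k}g(\log k)
=\log D-2(\gamma+\log8\pi)\\
+\int_0^\infty\frac{1-g(u)}{\sinh(u/2)}\,du+4\int_0^\infty g(u)\cosh\frac u2\,du .
\end{multline*}
We have $1-g(u)\leq1-1/\cosh(u/2)+0.133u$, so the first integral is at most $2\log2+0.133\pi^2$. Put $\kappa(u)=e^{u/8}/(1+e^{-3u/4})$. Dividing by $4$ gives
\begin{equation}\label{eq:EF}
\sum_k\frac{\Lambda_K(k)}k(f\kappa)(\log k)\leq\frac{\log D}4-1.225+\int_0^\infty f(u)\kappa(u)(1+e^{-u})\,du .
\end{equation}
The function $\kappa(u)(1+e^{-u})$ lies between $e^{u/8}-e^{-5u/8}$ and $e^{u/8}$. So the last integral is at most
\[
-A(f)+\frac12\int_{8.2}^\infty e^{-5u/8}\,du\leq-A(f)+0.005 .
\]

We now bound the left side of \eqref{eq:EF} from below. By $f(u)\geq1-0.133u$, the terms $k=2,4,8,16,23$ are at least $0.215$, $0.124$, $0.067$, $0.034$, $0.107$. The term $k=3$ if $3$ ramifies, and the term $k=9$ otherwise, is at least $0.19$. These six terms add up to more than $0.735$, and we discard the other non-negative terms.

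The negative terms have $k>e^{8.2}$ and $(f\kappa)(\log k)\geq-k^{1/8}f^-(\log k)$. Ramified primes contribute at most $\frac12e^{-7.175}\log D<0.0004\log D$ in absolute value. For proper prime powers we use $\Lambda_K(p^m)\leq2\log p$ and the bound $\psi(t)-\vartheta(t)<1.43\sqrt t$ for Chebyshev's functions \cite[Theorem 13]{RS}. By partial summation they contribute at most
\[
1.43\cdot\frac78\int_{e^{8.2}}^\infty t^{-11/8}\,dt<0.155 .
\]

The remaining negative terms come from split primes, where $\Lambda_K(p)=2\log p$. So the sum in the lemma is at least $A(f)+1.8-0.2504\log D$. It remains to insert $\log D=L+\log92$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By Proposition~\ref{prop:sqfree} it suffices to rule out a squarefree exception $n\geq3\cdot10^{18}$. For such $n$ we have $L>42.5$. We choose the test function according to the size of $L$.

\subsection{The range $42.5\leq L\leq104$}
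For $U\geq22.65$ let
\[
f(u)=1-3\frac{|u|}U+2\frac{|u|^3}{U^3}\quad\text{for }|u|\leq U,
\]
and $f(u)=0$ otherwise. This is the normalized autocorrelation of the function $t\mapsto t$ on $[-U/2,U/2]$, so its Fourier transform is non-negative. Its minimum is $1-\sqrt2$, and it is negative exactly when $\frac{\sqrt3-1}2U<|u|<U$. Thus $f$ is admissible. With $c=U/8$, integration by parts gives
\begin{equation}\label{eq:A}
A(f)=U\Bigl(\frac{3e^c(c-2)^2}{c^4}+\frac1c+\frac3{c^2}-\frac{12}{c^4}\Bigr).
\end{equation}

Suppose that $y(L)\geq U+0.02$, so that $p/Y\leq0.99\,p\,e^{-U}$ by Lemma~\ref{lem:h}. Let $C$ be an upper bound for
\begin{equation}\label{eq:C}
\frac{-f(u)\,e^{u/8}}{1-21e^{-u/2}-0.99e^{u-U}}\qquad\text{on}\quad\frac{\sqrt3-1}2U\leq u\leq U .
\end{equation}
The denominator is positive on this interval. We apply Proposition~\ref{prop:sieve} to the split primes with $f(\log p)<0$, and compare with Lemma~\ref{lem:explicit}. This gives
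\begin{equation}\label{eq:final}
A(f)+0.66-0.2504L\leq C\,\frac{L-\log2}{11}.
\end{equation}

Table~\ref{tab} lists our choices for seven intervals $[L_0,L_1]$. In each row the function \eqref{eq:C} has its maximum between $U-5.2$ and $U-3.7$. The maximal values are, in order, approximately $3.717$, $3.849$, $4.067$, $4.521$, $5.487$, $7.883$ and $16.53$.

\begin{table}[ht]
\small
\renewcommand\arraystretch{1.2}
\begin{tabular}{cc|c|c|c|c|c|c}
\hline
$L_0$&$L_1$&$y(L_0)\geq$&$U$&$A(f)\geq$&$C$&left side $\geq$&right side $\leq$\\
\hline
42.5&43.2&22.69&22.65&24.64&3.73&14.48&14.42\\
43.2&44.6&23.02&23&26.01&3.86&15.50&15.41\\
44.6&46.8&23.67&23.55&28.29&4.08&17.23&17.11\\
46.8&51&24.68&24.6&33.15&4.53&21.03&20.72\\
51&59&26.61&26.5&43.83&5.5&29.71&29.16\\
59&75&30.27&30&71.84&7.9&53.72&53.37\\
75&104&37.52&37&182.7&16.6&157.3&156.0\\
\hline
\end{tabular}
\medskip
\caption{Parameters, and the two sides of \eqref{eq:final} at $L=L_1$.}\label{tab}
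\end{table}

Since $y$ is increasing, the condition $y(L)\geq U+0.02$ holds on the whole of each interval. The left side of \eqref{eq:final} decreases with $L$ and the right side increases. The table shows that \eqref{eq:final} fails at $L_1$, so it fails on $[L_0,L_1]$. This is a contradiction.

\subsection{The range $L\geq104$}
Let $\Delta(u)=\max(1-|u|/8,0)$. For $W\geq26$ put
\[
f(u)=\Delta(u)-\tfrac12\Delta(u-W)-\tfrac12\Delta(u+W).
\]
Its Fourier transform is $\widehat\Delta(t)(1-\cos Wt)\geq0$, and $f$ is admissible. We have $A(f)=\frac b2e^{W/8}-8(e-2)$, where
\[
b=\int_{\mathbb R}\Delta(u)e^{u/8}\,du=8(e+e^{-1}-2)>8.68 .
\]
Since $L\geq104$, Lemma~\ref{lem:explicit} gives
\[
\sum_{p\ \mathrm{split}}\frac{2\log p}p\,p^{1/8}\Delta(\log p-W)\geq be^{W/8}-0.61L .
\]

Multiply by $e^{-W/8}/b$ and integrate over $8\log(L/4)\leq W\leq y(L)-11$. Each prime receives a total weight of at most $1$, and only primes between $e^{18}$ and $e^{-3}Y$ occur. Hence
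\[
\sum_{\substack{p\ \mathrm{split}\\e^{18}\leq p\leq e^{-3}Y}}\frac{2\log p}p\geq y(L)-8\log\frac L4-13.3 .
\]
For these primes $1-21/\sqrt p-p/Y>0.94$, so Proposition~\ref{prop:sieve} yields
\[
0.94\Bigl(y(L)-8\log\frac L4-13.3\Bigr)\leq\frac L{11}.
\]
At $L=104$ the left side exceeds $10.5$ and the right side is below $9.5$. For $L\geq104$ the left side has derivative at least $0.94(\frac7{16}-\frac8L)>\frac1{11}$. This contradiction completes the proof.\qed

\section{Proof of Corollary \ref{cor:test}}

Suppose that a form $q$ represents all positive integers coprime to $23$ below $3\cdot10^{18}$. Then it represents the set $S_{23}$ of \cite{BC}, whose elements are at most $290$.

For $p=23$, the proof of \cite[Theorem 1.3]{BC} uses the conjecture only when $q$ represents the form $Q$; see \cite[\S4.2 and \S6]{BC}. In every other case it shows unconditionally that $q$ is coprime-universal. If $q$ does represent $Q$, then Theorem~\ref{thm:main} supplies all the remaining integers. The converse is clear.\qed

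\end{document}
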